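\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\loss}{loss}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Distinct volumes of simplices in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Purdy and Straus conjectured in 1982 that, for large $n$, any $n$ points spanning
$\reals^d$ determine $d$-simplices of at least $\lfloor (n-1)/d\rfloor$ distinct volumes.
We prove this bound up to a factor of $2+o(1)$, where the $o(1)$ term tends to zero as $d$ grows.
In particular, once $n$ is large in terms of $d$, the minimum number of volumes is $\Theta(n/d)$,
with absolute constants of proportionality. Earlier results give $\Omega(n/d^2)$.
\end{abstract}

\section{Introduction}

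Consider $n$ points in $\reals^d$, not all on a hyperplane, and the full-dimensional simplices with
vertices among them. How few distinct volumes can these simplices have? Denote the minimum by
$g_d(n)$. Equally spaced points on $d$ parallel lines show that $g_d(n)\le\lfloor (n-1)/d\rfloor$,
and Erd\H{o}s, Purdy and Straus~\cite{EPS} conjectured that equality holds when $n$ is sufficiently
large. We show that in high dimensions their bound is correct to within a factor of about two.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$, depending only on $\eps$, such that for all $d\ge2$ and
all $n\ge n_0(d,\eps)$,
\[
g_d(n)\ge\frac{n}{(2+\eps)d+C}.
\]
\end{theorem}

This determines the order of growth of $g_d(n)$ in both parameters, for $n$ large in terms of $d$.
It does not give the exact value, and the conjecture itself remains open for every $d\ge3$.
For sets with a fixed positive fraction of their points on a line, the proof gives $(1-o(1))n/(2d)$
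volumes as $n\to\infty$, in every fixed dimension.

In the plane, linear lower bounds were found by Burton and Purdy~\cite{BP} and by Dumitrescu and
T\'oth~\cite{DT1}, and Pinchasi~\cite{Pin} then proved the conjecture. For $d\ge3$, Dumitrescu and
T\'oth~\cite{DT2} showed that $g_d(n)\ge c_dn$ for some $c_d>0$. The best dependence on $d$ that we
can extract from the literature is $c_d=\Omega(1/d^2)$. It follows from the Szemer\'edi--Trotter
theorem and a recent theorem of Kroeker and Lund~\cite{KL} on line minors, which sharpens a result of
Dadush et al.~\cite{DEPRS}; see the remark after Lemma~\ref{l:scalars}. That bound holds for all
$n>d$, and as such it cannot be improved (Section~\ref{sec:up}). To go beyond it one has to use the
additive structure that appears only when $n$ is large.

Our proof borrows several ideas. Dvir, Saraf and Wigderson~\cite{DSW} used isotropic position to find
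clusters in sets with many short linear dependencies, and we do the same in Lemma~\ref{l:triples}.
Summing squared inner products line by line, as in Section~\ref{sec:lines}, is the argument behind an
inequality of de Borbon and Panov~\cite{dBP}; see~\cite{KL}. The contraction of weights in that
section is modeled on arguments for heavy cycles in graphs, as in Bondy and Fan~\cite{BF}. Local
densities were used to bound sums of dilates by Krachun and Petrov~\cite{KP}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph*{Overview of the proof}
An incidence bound shows that a set with $O(n)$ volumes lies on a bounded number of parallel
$k$-flats, and is well spread inside them. When $k=1$, the volumes contain sums of dilates of subsets
of $\reals$, and one of these sums is large. This is Theorem~\ref{thm:lines}, which is proved
independently in Section~\ref{sec:lines}. The present section reduces the general case to $k=1$.
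We do this by projecting along vectors of the set, and the main task is to lose only a small fraction
of the points, however large $k$ is.

\paragraph*{Notation and tools}
A finite set of real vectors is \emph{simple} if its members are nonzero and pairwise non-parallel.
We think of such vectors as projective points, and call a two-dimensional subspace a \emph{line}.
Lines of an affine space are called \emph{affine lines}. We write $X/F$ for the image of a set $X$
modulo a subspace $F$, and identify a vector with its span in expressions such as $X/u$ and $F+u$.
A \emph{minor} of $X$ is a subset of $X/F$, where $F$ is spanned by vectors of $X$.
For a simple set $B$ and a vector $u\ne0$, let $\lambda_B(u)$ be $|B|$ minus the size of a largest
simple subset of $B/u$. This is the number of points lost when $B$ is projected from $u$.

Let $D(X)$ be the set of signed determinants of tuples from $X$, computed in the span of $X$.
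It is defined up to a nonzero factor. If $F$ is spanned by vectors of $X$, then block triangular
matrices show that, after scaling,
\begin{equation}\label{eq:product}
D(X\cap F)\cdot D(X/F)\subseteq D(X).
\end{equation}
In particular, $D(X)$ contains a dilate of $D(Y)$ for every minor $Y$ of $X$. If $P\subset\reals^d$
spans $\reals^d$ and determines $V$ volumes, then $|D(P\times\{1\})|=2V+1$.

We use five known results.
\begin{itemize}
\item \emph{Szemer\'edi--Trotter}~\cite{ST}. In a real affine or projective space, $M$ points and $N$
lines have $O((MN)^{2/3}+M+N)$ incidences. Thus $O(M^2/\beta^3+M/\beta)$ lines contain at least
$\beta\ge2$ of the points. Dually, if $Y$ can be covered by $M$ parallel affine lines in each of
$m\ge2$ directions, then
\begin{equation}\label{eq:pencils}
|Y|=O(M^2/m+M).
\end{equation}
\item \emph{Beck}~\cite{Beck}. For every $k$ there is $c>0$ such that any $m$ points in $\reals^k$,
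with at most $cm$ on each hyperplane, span at least $cm^k$ hyperplanes.
\item \emph{Freiman} (see~\cite[Chapter 5]{TV}). If $A\subset\reals^k$ is finite and $|A-A|\le K|A|$,
then $A$ lies in a translate of a progression $\{\sum_i x_ia_i: x_i\in\mathbb Z,\ 0\le x_i<N_i\}$
whose displayed sums are distinct, and for which the number of generators $a_i$ and the ratio
$\prod_iN_i/|A|$ are bounded in terms of $K$.
\item \emph{Barthe}~\cite{Bar} (see also Forster~\cite{For}). Let finitely many nonzero vectors
$q\in\reals^r$ have positive weights $w_q$ with sum $w$, and let each proper nonzero subspace $F$ have
weight less than $w\dim F/r$. Then there is an inner product, called \emph{isotropic}, for which
$\sum_qw_q\cos^2\angle(q,v)=w/r$ for all $v\ne0$.
\item \emph{Kroeker--Lund}~\cite{KL}. If every simple rank-two minor of a simple set $X$ of rank
$r\ge2$ has at most $m$ vectors, then $|X|\le r+(m-2)\binom r2$. Thus $X$ has a simple rank-two minor
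with at least $|X|/r^2$ vectors.
\end{itemize}

Our first lemma is a form of the sum-product argument of Elekes~\cite{Ele}.

\begin{lemma}\label{l:scalars}
Let $Y$ be a simple set of rank two, and let $S$ be a finite nonempty set of positive reals. Then
$|S||Y|^2=O(|S\cdot D(Y)|^2)$.
\end{lemma}

\begin{proof}
Put $M=|S\cdot D(Y)|$. The $|S||Y|$ points $\sigma y$, with $\sigma\in S$ and $y\in Y$, are distinct,
and are covered by $M$ affine lines in the direction of any vector of $Y$. By~\eqref{eq:pencils},
$|S||Y|=O(M^2/|Y|+M)$. This implies $|Y|=O(M)$, and then the lemma.
\end{proof}

With $S=\{1\}$, this lemma and the Kroeker--Lund theorem give $g_d(n)=\Omega(n/d^2)$.

\paragraph*{Using isotropic position}
The next three lemmas say that a projection loses few points, unless some subspace of small dimension
is heavily populated. What matters is that the exponent $6/5$ exceeds $1$.

\begin{lemma}\label{l:triples}
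Let $t$ be a sufficiently large integer, and let $X$ be a simple set of $m$ vectors, with at most
$m/t^4$ in any subspace of dimension less than $t$. Write $k_L=|X\cap L|$ for a line $L$. Then
\[
\sum_{L:\,k_L\ge3}k_L(k_L-1)\le m^2t^{-6/5}.
\]
\end{lemma}

\begin{proof}
Suppose not. A generic linear map to $\reals^t$ preserves the rank of every subset of rank at most
$t$, so we may assume that $X\subset\reals^t$. Every $Y\subseteq X$ with $|Y|>m/t^3$ then has an
isotropic inner product, with equal weights. Whenever we choose an inner product, we normalize all
vectors. Call $y$ and $z$ \emph{close} if $|\langle y,z\rangle|\ge1/2$. Among three vectors of a line,
some two are close.

As in~\cite{BDWY}, choose on each line with $k_L\ge3$ a Latin square $\circ$ satisfying $x\circ x=x$,
and take the triples $(x,y,x\circ y)$ with $x\ne y$. We obtain more than $m^2t^{-6/5}$ ordered triples
of distinct collinear points, in which any two coordinates determine the third.

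We use the following observation twice. Let a bipartite graph with parts $Y,Z$ have $e$ edges, each
joining close vectors. Then, for some $y_0\in Y$, at least $e^2/(7|Y||Z|)$ edges $yz$ have $z$ adjacent
to $y_0$ and $|\langle y,y_0\rangle|\ge1/8$. Indeed, with suitable signs, the mean of the neighbors of
$z$ has norm at least $1/2$. So at least $1/7$ of the ordered pairs of these neighbors have inner
product at least $1/8$. Now sum over $z$, apply the Cauchy--Schwarz inequality, and average over $y_0$.

First use an inner product that is isotropic for $X$. After permuting coordinates, $y$ and $z$ are
close in at least a third of the triples. The observation gives a set
$B=\{y\in X:|\langle y,y_0\rangle|\ge1/8\}$ such that $\Omega(m^2t^{-12/5})$ triples have $y,z\in B$.
Hence $|B|>m/t^3$, while isotropy gives $|B|\le64m/t$.

Next use an inner product that is isotropic for $B$. Only $4|B|^2/t=O(m^2/t^3)$ pairs in $B$ can now be
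close. So, after exchanging $y$ and $z$ if necessary, $\Omega(m^2t^{-12/5})$ triples have $y,z\in B$
and $x$ close to $y$. Apply the observation to these pairs $(y,x)\in B\times X$. We get $y_1\in B$ and
$\Omega(m^2t^{-19/5})$ triples in which $z\in B$, the point $x$ is one of the at most $|B|$ neighbors
of $y_1$, and $y$ belongs to $A=\{y\in B:|\langle y,y_1\rangle|\ge1/8\}$. Here $|A|=O(m/t^2)$.

Regard each of these triples as a directed edge $(x,z)$ with color $y$. The resulting graph has
$O(m/t)$ vertices, and its density, the ratio of edges to vertices, is $\Delta=\Omega(mt^{-14/5})$.
Let $Y$ be any vertex set inducing density at least $\Delta/2$. Then $|Y|\ge\Delta/2>m/t^3$, and we
take an inner product that is isotropic for $Y$. If $(x,z)$ has color $y$, then the angle
$\theta\in[0,\pi/2]$ between the spans of $x$ and $z$ satisfies
$\sin\theta\le|\langle x,y\rangle|+|\langle z,y\rangle|$. Each vertex has at most one incoming and one
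outgoing edge of each color. The sum of $\sin^2\theta$ over the edges in $Y$ is therefore at most
$4|A||Y|/t$, and the mean of $\theta$ is $O(t^{-1/10})$.

Split $Y$ according to the sign of $\langle g,x\rangle\langle g',x\rangle$, where $g,g'$ are
independent standard Gaussian vectors. Two points at angle $\theta$ are separated with probability
$2(\theta/\pi)(1-\theta/\pi)$, which lies between $(1-\cos^2\theta)/2$ and $\theta$. If $p$ is the
fraction of $Y$ in the first part, the lower bound and isotropy give $\mathbb E(2p-1)^2\le1/t$.
By Markov's inequality, some split has both parts of size at most $2|Y|/3$ and cuts only an
$O(t^{-1/10})$ fraction of the edges. One part keeps a $1-O(t^{-1/10})$ fraction of the density.
Starting from the whole graph and repeating $\lceil5\ln t\rceil$ times, we reach a set of $O(m/t^3)$
vertices with density at least $\Delta/2$. This is impossible for large $t$.
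\end{proof}

\begin{lemma}\label{l:project}
There are absolute constants $t_0$ and $C_1$ with the following property. Let $t\ge t_0$ be an
integer, and let $B$ be a simple set of $m$ vectors, with at most $m/t^{10}$ in any subspace of
dimension at most $t$. If $U$ is simple and $|U|\ge m/2$, then the mean of $\lambda_B(u)$ over $u\in U$
is at most $C_1mt^{-6/5}$.
\end{lemma}

\begin{proof}
Split $U$ into at most $3|U|/m$ groups of size at most $m$. It suffices to show that the sum of
$\lambda_B$ over a group is $O(m^2t^{-6/5})$. As long as possible, remove from the group more than
$m/(2t^4)$ vectors lying in a subspace $F$ of dimension less than $t$. This happens at most $2t^4$
times.

Consider projections from the vectors $u$ of one removed set. Points of $B\cap F$ account for at most
$m^2/t^{10}$ losses in total. If $y\in B\setminus F$ is lost, then the line through $u$ and $y$
contains another $z\in B\cap(F+y)$. The pair $(y,z)$ determines $u$, since this line meets $F$ in one
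projective point. So there are at most $m^2/t^{10}$ such losses too. All the removed sets together
contribute at most $4m^2/t^6$.

The union of $B$ with the rest of the group, with parallel vectors identified, satisfies the
hypothesis of Lemma~\ref{l:triples}. The rest therefore contributes at most $m+4m^2t^{-6/5}$.
\end{proof}

Now let $Q$ be a simple set with positive weights. When projecting from $v\in Q$, discard $v$ and keep
only a heaviest remaining vector on each line through $v$. Denote the discarded weight by $\loss(v)$.

\begin{lemma}\label{l:heavy}
Let $r$ be sufficiently large. If $Q$ has total weight $1$ and $\loss(v)\ge1/(2r)$ for all $v\in Q$,
then some subspace of dimension at most $r^{0.9}$ has weight at least $r^{-18}$.
\end{lemma}

\begin{proof}
Suppose not, and put $t=\lfloor r^{0.9}\rfloor$ and $s=|Q|$, so that $s>r^{18}$. Let
$w_1\ge\dots\ge w_s$ be the weights, let $B_j$ consist of the first $j$ vectors, and put
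$a_j=w_j-w_{j+1}$, with $w_{s+1}=0$. Then
\[
\sum_j ja_j=1\qquad\text{and}\qquad\loss(v)=\sum_ja_j\lambda_{B_j}(v).
\]
We bound the mean of the last sum for a \emph{uniformly} random $v\in Q$.

First let $j>s/r^6$. The indices for which $B_j$ satisfies the hypothesis of Lemma~\ref{l:project}
contribute $O(t^{-6/5})$. If $j^*$ is the least other index in this range, then
$w_{j^*}j^*/t^{10}<r^{-18}$. So all the indices $j\ge j^*$ contribute at most
$\sum_{j\ge j^*}ja_j\le sw_{j^*}\le r^{-3}$.

Next let $j\le s/r^6$. For a line $L$ put $\alpha_L=|L\cap B_j|$ and $\beta_L=|L\cap Q|$. Then
\[
\sum_{v\in Q}\lambda_{B_j}(v)\le j+\sum_{L:\,\alpha_L\ge2}\alpha_L\beta_L .
\]
The terms $j$ contribute at most $1/s$ to the mean. Since two lines share at most one point, there are
at most $\sqrt s$ lines with $\beta_L>2\sqrt s$, and their numbers $\beta_L$ sum to at most $2s$.
As $\sum_ja_j|L\cap B_j|$ is the weight of $L$, these lines contribute at most $2r^{-18}$.

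For the other lines put $K=(s/j)^{2/3}$. Those with $\beta_L\le K$ have
$\sum\alpha_L\beta_L\le Kj^2$. For $K\le\beta\le2\sqrt s$, there are $O(s^2/\beta^3)$ lines with
$\beta<\beta_L\le2\beta$, and they have $O(j^{2/3}s^{4/3}/\beta^2+j+s^2/\beta^3)$ incidences with
$B_j$. Summing over dyadic ranges, we get
\[
\sum_{\alpha_L\ge2,\ \beta_L\le2\sqrt s}\alpha_L\beta_L
=O\left(Kj^2+\frac{j^{2/3}s^{4/3}}{K}+j\sqrt s+\frac{s^2}{K^2}\right)
=O(j^{4/3}s^{2/3})=O(js/r^2).
\]
Altogether the mean loss is $O(t^{-6/5}+r^{-2})=O(r^{-1.08})$, a contradiction.
\end{proof}

\paragraph*{Sets on parallel flats}
From now on we consider sequences of configurations, indexed by infinitely many $n$, and suppress the
index. For $k,r\ge1$, a \emph{$(k,r)$-system} consists of a space $E$ of dimension $k+r$, a subspace
$W$ of dimension $k$, a simple set $Q$ spanning $E/W$, and a finite subset $A_q$ of each coset
$q\in Q$. The numbers $k$, $r$ and $|Q|$ do not depend on $n$. Writing $X=\bigcup_qA_q$, we require that
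\begin{enumerate}
\item[(i)] $|A_q|/n$ tends to a finite limit $w_q>0$, the \emph{weight} of $q$;
\item[(ii)] the largest number of points of $A_q$ in a proper affine subspace of $q$ is $o(n)$;
\item[(iii)] $|D(X)|/n$ tends to a finite limit $\delta$.
\end{enumerate}
Put $w=\sum_qw_q$. We pass to subsequences freely, so that bounded quantities converge and finite
data, such as the dependencies in $Q$, do not depend on $n$.

There are two ways to obtain a new system without increasing $\delta$. We may discard some of the sets
$A_q$ and pass to the span of the others. We may also factor out a subspace $F\not\supseteq W$ spanned
by vectors of one set $A_v$, discard $v$, and keep at most one vector of $Q$ on each line through $v$.
This projects each surviving $A_q$ along $F\cap W$. Sets that shrink to $o(n)$ points are always
discarded, and the others inherit~(ii).

\begin{lemma}\label{l:minor}
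In a $(k,r)$-system, for large $n$, the set $X$ has a simple rank-two minor with $\Omega(wn/r^2)$
vectors. Consequently $\delta=\Omega(w/r^2)$. Both constants are absolute.
\end{lemma}

\begin{proof}
The set $X$ is simple, and by~(ii) every subspace of dimension at most $k$ contains $o(n)$ of its
vectors. After $k-t$ projections the same holds for dimension at most $t$. Fix an absolute
$t_1\ge t_0$ with $\sum_{t>t_1}C_1t^{-6/5}\le1/2$. For $t=k,k-1,\dots,t_1+1$, apply
Lemma~\ref{l:project} with $B=U$ the current set, and project from a vector with the smallest loss.
We reach a simple minor of rank at most $t_1+r$ with at least $|X|/2$ vectors. Now apply the
Kroeker--Lund theorem and Lemma~\ref{l:scalars}.
\end{proof}

\begin{lemma}\label{l:direction}
In a $(k,r)$-system with $k,r\ge2$, there is a nonzero $e\in W$ such that $|A_q/e|=o(n)$ for all but at
most one $q\in Q$.
\end{lemma}

\begin{proof}
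We begin with a claim. Let $U\subset\reals^j$ have $O(n)$ vectors, and let $Y\subset\reals^j$ satisfy
$|Y/H|=O(n)$, uniformly, for $\Omega(n^{j-1})$ subspaces $H$ of dimension $j-1$ spanned by vectors of
$U$. Then $|Y|=O(n)$. This is trivial for $j=1$. For $j\ge2$, a nonzero $u\in U$ lies in $O(n^{j-2})$
of the subspaces $H$, so there are $\Omega(n)$ non-parallel $u$ that each lie in $\Omega(n^{j-2})$ of
them. By induction $|Y/u|=O(n)$, uniformly for these $u$, and the claim follows
from~\eqref{eq:pencils}.

Take distinct $q_1,q_2\in Q$. By~(ii) and Beck's theorem, some $a\in A_{q_2}$ lies on
$\Omega(n^{k-1})$ hyperplanes spanned by $A_{q_2}$ in its coset. Put $U=A_{q_2}-a$. For $u_i\in U$ and
$x,x'\in A_{q_1}$, the determinant of $a,a+u_1,\dots,a+u_{k-1},x,x'$ is a fixed nonzero multiple of
$\det(u_1,\dots,u_{k-1},x'-x)$. The claim thus gives $|A_{q_1}-A_{q_1}|=O(n)$. By Freiman's theorem,
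$A_{q_1}$ is covered by $o(n)$ affine lines parallel to the longest side of a progression. One of them
contains $K\to\infty$ points. Let $e$ be its direction and $F$ its linear span.

Suppose that $|A_q/e|=\Omega(n)$ along a subsequence, for some $q\ne q_1$. Then $A_q/F$ is a
$(k-1,1)$-system, and it has a simple rank-two minor of size $\Omega(n)$. Since $D(X\cap F)$ has at
least $K-1$ positive elements, \eqref{eq:product} and Lemma~\ref{l:scalars} give $K=O(1)$, a
contradiction.
\end{proof}

\paragraph*{Reducing flats to lines}
We can now bound the weight of a system, independently of $k$.

\begin{theorem}\label{thm:systems}
For every $0<\eps<1$ there is a constant $C$ such that every $(k,r)$-system satisfies
$w\le((1+\eps)r+C\sqrt r)\,\delta$.
\end{theorem}

\begin{proof}
Fix $k_0\ge t_0$ with $\sum_{t\ge k_0}C_1t^{-6/5}\le\eps/100$. Put $\phi(r)=(1+\eps)r+C\sqrt r$, and
take a system with $w>\phi(r)\delta$ for which $r$ is as small as possible. By Lemma~\ref{l:minor} we
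have $C\sqrt r=O(r^2)$, so we can make $r$ as large as we like, in terms of $\eps$, by the choice
of $C$.

For $j<r$, every $(k,j)$-system obtained from ours has weight at most
$\phi(j)\delta\le w\sqrt{j/r}$. Therefore
\begin{equation}\label{eq:light}
\text{every $j$-dimensional subspace of $E/W$ has weight at most $w\sqrt{j/r}$.}
\end{equation}
Factoring out one vector of $A_v$ shows also that $\loss(v)\ge w-w\sqrt{1-1/r}\ge w/(2r)$ for all
$v\in Q$. Lemma~\ref{l:heavy} now gives a subspace $Z\subset E/W$, spanned by vectors of $Q$, of
dimension at most $r^{0.9}$ and weight at least $r^{-18}w$.

Let $F$ be the preimage of $Z$ in $E$, and let $N$ be the number of distinct subspaces $Z+q$ with
$q\in Q\setminus Z$. By the Kroeker--Lund theorem and Lemma~\ref{l:scalars}, $D(X/F)$ has
$\Omega(N/r^2)$ positive elements. By Lemma~\ref{l:minor}, $X\cap F$ has a simple rank-two minor of size
$\Omega(r^{-20}wn)$. Since $\delta<w$, another application of Lemma~\ref{l:scalars}, together
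with~\eqref{eq:product}, gives $N=O(r^{42})$.

We reduce $k$ to $1$ in at most $k_0$ rounds. Each round factors out vectors of a single set $A_v$. The
remaining weight will stay above $w/2$, where $w$ and $r$ keep their original values. In particular,
by~\eqref{eq:light}, the current set $Q$ always has rank at least two. We write $Z$ also for its image
in the current quotient.

\smallskip\noindent\emph{Choosing $v$.}
We claim that, for any ordering of the current set $Q$, we can find $v\in Q$ and discard weight
$O(r^{-1/20}w)$, so that all surviving vectors come after $v$ and lie on distinct lines through $v$.

Put $R=\lfloor\sqrt r\rfloor$. For $i=1,\dots,R$, let $v_i$ be the first vector of $Q$ outside
$Z+v_1+\dots+v_{i-1}$, and put $Z'=Z+v_1+\dots+v_R$. All these subspaces have preimages of dimension
at most $2r^{0.9}$ in the original quotient, so by~\eqref{eq:light} they have weight
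$O(r^{-1/20}w)$. In particular, the $v_i$ exist. Discard $Q\cap Z'$. The remaining vectors come after
every $v_i$.

Choose $x\in Q\setminus Z'$ with probability proportional to its weight, and put
$F_i=Z+x+v_1+\dots+v_i$. Let $L_i$ be the line through $x$ and $v_i$. Then $L_i$ determines $F_i$, and
$L_i\cap F_{i-1}$ is the span of $x$. In terms of Shannon entropy,
\[
H(x\mid L_i)=H(F_{i-1}\mid L_i)\le H(F_{i-1}\mid F_i)=H(F_{i-1})-H(F_i).
\]
Since $H(F_0)\le\ln N$, some $i$ has $H(x\mid L_i)\le(\ln N)/R$. The largest probability in a
distribution of entropy $h$ is at least $e^{-h}$. By Jensen's inequality, keeping a heaviest vector on
each line through $v=v_i$ thus retains at least a $1-(\ln N)/R$ fraction of the weight. This proves
the claim.

\smallskip\noindent\emph{From $k$ to $k_0$.}
If $k>k_0$, order $Q$ by decreasing $|A_q|$ and apply the claim. By Lemma~\ref{l:project}, there is
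$a\in A_v$ such that $A_v-a\subset W$ contains a simple set $U$ of size at least
$(1-C_1k^{-6/5})|A_v|$. Factor out $a$. We then factor out $k-k_0$ vectors of $U$, one at a time,
replacing $U$ by a largest simple subset of its image after each step.

When $W$ has dimension $j>k_0$, every subspace of dimension at most $t=j-1$ contains $o(n)$ vectors of
$U$ and of each $A_q$, by~(ii). As long as $|U|\ge|A_q|/2$ for all surviving $q$,
Lemma~\ref{l:project} applies with $B=U$ and with each $B=A_q$. By Markov's inequality, some $u\in U$
decreases both $|U|$ and $\sum_q|A_q|$ by a fraction of at most $3C_1t^{-6/5}$. By the choice of $k_0$,
the set $U$ keeps more than half the original size of $A_v$, so the condition on $|U|$ persists. These
projections lose weight at most $\eps w/25$.

\smallskip\noindent\emph{From $k$ to $k-1$, for $2\le k\le k_0$.}
Take $e$ from Lemma~\ref{l:direction}, and discard the exceptional vector of $Q$, whose weight is at
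most $w/\sqrt r$. Choose Euclidean coordinates in $W$ with $e$ vertical. Each $A_q$ now lies on $o(n)$
vertical affine lines, and on at least two by~(ii). Define the \emph{steepness} of $q$ as the largest
ratio of vertical to horizontal distance between two points of $A_q$ on different vertical lines.
Order $Q$ by decreasing steepness, apply the claim, and factor out two points $x,y\in A_v$ that attain
the steepness of $v$.

This projects each surviving $A_q$ along $x-y$. Two of its points with the same image attain the
steepness of $v$, which is at least that of $q$. The higher of the two (or either, in case of a tie)
must then be the top point of $A_q$ on its vertical line. So in each fiber of the projection all but
at most one of the points are top points, and only $o(n)$ points are lost.

\smallskip
We end with a $(1,r')$-system, where $r'\le r$, and we have lost weight at most
$\eps w/25+O(k_0r^{-1/20}w)\le\eps w/2$. Theorem~\ref{thm:lines} gives $\delta\ge(1-\eps/2)w/r$.
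Hence $w\le(1+\eps)r\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Fix $d$, and suppose that for infinitely many $n$ some set $P$ of $n$
points violates the bound. Put $X=P\times\{1\}$, so that $|D(X)|=O(n)$. Let $k\ge1$ be the least
integer such that, along some subsequence, a $k$-flat $G$ contains $\Omega(n)$ points of $P$. Along
this subsequence, the largest number of points on a $(k-1)$-flat is $o(n)$.

We show that boundedly many translates of $G$ cover $P$. This is clear if $k=d$. Otherwise let $F$ be
the span of $G\times\{1\}$. The set $X\cap F$ is a $(k,1)$-system, so it has a simple rank-two minor of
size $\Omega(n)$. By~\eqref{eq:product} and Lemma~\ref{l:scalars}, $|D(X/F)|$ is bounded. By Cramer's
rule $|X/F|$ is bounded too, and this is the number of translates of $G$ that meet $P$.

Discard the translates with $o(n)$ points. The rest of $X$ is a $(k,r)$-system with $r\le d$, $w=1$ and
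$\delta\le2/((2+\eps)d+C)$. Its set $Q$ is simple because all vectors have last coordinate $1$.
Theorem~\ref{thm:systems}, applied with $\eps/4$ and the corresponding constant $C'$, gives
\[
(2+\eps)d+C\le(2+\eps/2)d+2C'\sqrt d .
\]
This fails for every $d$ when $C>2(C')^2/\eps$.
\end{proof}

\subsection{Upper bound constructions}\label{sec:up}

Both of the following constructions are classical.

\paragraph*{First construction}
Take $d$ parallel lines through the vertices of a $(d-1)$-simplex, perpendicular to its hyperplane.
Distribute $n$ points among them as evenly as possible, with unit spacing on each line. A
full-dimensional simplex has two vertices on one line and one on each of the others, and its volume is
proportional to the distance between those two. There are $\lfloor(n-1)/d\rfloor$ volumes, so
Theorem~\ref{thm:main} is tight up to a factor of $2+o(1)$.

\paragraph*{Second construction}
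The product of simplices of dimensions $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ has more than
$d^2/4$ vertices. All full-dimensional simplices that they span have the same volume, because the
incidence matrix of a bipartite graph is totally unimodular. Thus the bound $\Omega(n/d^2)$ is tight
for these values of $n$, and the threshold $n_0$ in Theorem~\ref{thm:main} must grow at least
quadratically with $d$.

\section{The case of parallel lines}\label{sec:lines}

It remains to prove the bound for $k=1$.

\begin{theorem}\label{thm:lines}
Every $(1,r)$-system satisfies $\delta\ge w/r$.
\end{theorem}

If $P$ has $\Omega(n)$ collinear points, then $k=1$ in the proof of Theorem~\ref{thm:main}. Using
Theorem~\ref{thm:lines} there gives the bound $(1-o(1))n/(2d)$ mentioned in the introduction.

The proof looks for a linear dependency in $Q$ with large coefficients. Let $Q$ be a simple set with
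positive weights. Call a linear functional $f$ on the span of $Q$ \emph{admissible} if the vectors
$q\in Q$ with $|f(q)|\le w_q$ span that space. Let $\Lambda(Q)$ be the maximum of $|f(q)|$ over
admissible $f$ and $q\in Q$. Equivalently,
\[
\Lambda(Q)=\max\Big\{\sum_{b\in B}|c_b|w_b\ :\ B\subseteq Q\text{ is a basis and }
\sum_{b\in B}c_bb\in Q\Big\}.
\]
For a line $L$ spanned by vectors of $Q$, and for $v\in Q\cap L$, let $m(v,L)$ be the maximum of
$|f(q)-f'(q)|/2$. Here $q\in Q\cap L$, and $f,f'$ range over the functionals that are admissible for
$Q\cap L$ and satisfy $f(v)=f'(v)=w_v$. This will be the weight of the image of $L$ when we project
from $v$.

\begin{lemma}\label{l:planar}
For every inner product on $L$,
\[
\sum_{v\in Q\cap L}w_v\,m(v,L)\ \ge\sum_{q,q'\in Q\cap L}w_qw_{q'}\sin^2\angle(q,q'),
\]
where the last sum is over ordered pairs.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_s$ be the vectors of $Q\cap L$, with weights $w_i$ of sum $a$, and put
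$h=\max\{a/2,w_1,\dots,w_s\}$. The right-hand side is twice the determinant of
$\sum_iw_iq_iq_i^T/\|q_i\|^2$. This matrix has trace $a$ and an eigenvalue at least $h$, so the
right-hand side is at most $2h(a-h)$.

Change signs and relabel so that $q_1,\dots,q_s$ appear in counterclockwise order in an open
half-plane, and extend the sequence by $q_{i+s}=-q_i$ and $w_{i+s}=w_i$. Put
$p_i=w_{i+1}q_i+w_iq_{i+1}$. The cone spanned by $p_{i-1}$ and $p_i$ has $q_i$ in its interior, and $s$
consecutive cones tile a half-plane. Let $\sigma_i$ be the area of the parallelogram with diagonal
$[0,q_i]$ and with two sides on the boundary of this cone.

The two functionals that equal $w_i$ at $q_i$ and vanish at $p_{i-1}$ and at $p_i$, respectively, are
admissible, as they take the values $-w_{i-1}$ at $q_{i-1}$ and $-w_{i+1}$ at $q_{i+1}$, respectively.
Their difference is $\pm w_i\det(q_i,\cdot)/\sigma_i$. So $m(q_i,L)\ge M_iw_i/(2\sigma_i)$, where
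$M_i=\max_j|\det(q_i,q_j)|$. Replace each $q_i$ by $q_i/\sqrt{M_i}$, keeping the cones and the weights.
This divides $\sigma_i$ by $M_i$, and makes $|\det(q_i,q_j)|\le1$ for all $i,j$. It therefore suffices
to show that, under this last condition, and for any such tiling by cones,
\begin{equation}\label{eq:cones}
\sum_{i=1}^s w_i^2/\sigma_i\ge4h(a-h).
\end{equation}

We first show that, if $s\ge3$, two consecutive cones can be merged. Apply an area-preserving linear
map so that their union is the positive quadrant and their common ray is the diagonal. Their vectors
become $(x,y)$ and $(x',y')$ with $x>y>0$ and $y'>x'>0$, and their two areas sum to
\[
\sigma=y(x-y)+x'(y'-x')\le xy+x'y'-2x'y .
\]
Some point of the segment between the two vectors has product of coordinates at least $\sigma$.
If $y'\le2y$ or $x\le2x'$, an endpoint does. Otherwise the product increases as we move into the
segment from either end. Its maximum on the segment is then its maximum on the whole affine line,
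which is half the area of the triangle that this line cuts from the quadrant. The diagonal splits the
triangle into two triangles, and each of our parallelograms takes up at most half of one of them. So
the maximum is again at least $\sigma$. Use this point as the vector of the merged cone, and give it
the sum of the two weights. The determinants remain at most $1$ in absolute value, and by the
Cauchy--Schwarz inequality the left-hand side of~\eqref{eq:cones} does not increase.

If some weight is at least $a/2$, merge all the other cones. We get two cones, with weights $h$ and
$a-h$. We may take them to be the first two quadrants, with vectors $(x,y)$ and $(-x',y')$. Then
$1\ge xy'+x'y\ge2\sqrt{\sigma_1\sigma_2}$, and~\eqref{eq:cones} follows from the inequality of
arithmetic and geometric means.

Otherwise $h=a/2$. While there are at least four cones, some two consecutive ones have total weight at
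most $a/2$, and we merge them. We end with three cones, each of weight at most $a/2$. Put
$\alpha_i=|\det(q_{i-1},q_{i+1})|\le1$, $u_i=\alpha_iq_i$ and $A=\alpha_1\alpha_2\alpha_3$. Then
$\det(u_i,u_{i+1})=\det(u_{i-1},u_{i+1})=A$. The ray between $q_i$ and $q_{i+1}$ is spanned by
$p_i=u_i+\tau_iu_{i+1}$ for some $\tau_i>0$, with $\tau_{i+3}=\tau_i$, and
\[
\frac1{\sigma_i}=\frac{\det(p_{i-1},p_i)}{\det(p_{i-1},q_i)\det(q_i,p_i)}
=\frac{\alpha_i^2}{A}\Big(1+\tau_{i-1}+\frac1{\tau_i}\Big).
\]
Pairing the terms in $\tau_i$ and $1/\tau_i$ gives $\sum_iw_i^2/\sigma_i\ge(\sum_i\alpha_iw_i)^2/A$.
If $\alpha_3$, say, is the largest, then $\sum_i\alpha_iw_i\ge(\alpha_1+\alpha_2)a/2\ge a\sqrt A$.
This proves~\eqref{eq:cones}.
\end{proof}

\begin{lemma}\label{l:dependency}
If $Q$ has rank $r$ and total weight $w$, then $\Lambda(Q)\ge w/r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. If a proper nonzero subspace $F$ has weight at
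least $w\dim F/r$, apply the induction hypothesis to $Q\cap F$ and extend the resulting basis.
Otherwise take an isotropic inner product. Summing Lemma~\ref{l:planar} over all spanned lines gives
\[
\sum_{v\in Q}w_v\sum_{L\ni v}m(v,L)\ge\sum_{q,q'\in Q}w_qw_{q'}\sin^2\angle(q,q')=w^2(1-1/r).
\]
So some $v$ has $\sum_{L\ni v}m(v,L)\ge w(r-1)/r$. For each spanned line $L\ni v$, let $q_L,f_L,f'_L$
attain $m(v,L)$. The images of the vectors $q_L$ modulo $v$, with weights $m(v,L)$, form a simple set
$Q'$ of rank $r-1$. By induction, $\Lambda(Q')\ge w/r$.

The value $\Lambda(Q')$ is attained by a functional $g$, which we view as vanishing at $v$, with
$g(q_L)=\pm m(v,L)$ for the lines $L$ of some basis of $Q'$. For these lines, exchange $f_L$ and $f'_L$
if necessary so that $g=(f_L-f'_L)/2$ on $L$. The lines are independent modulo $v$, and all the $f_L$
agree at $v$. They therefore have a common extension $f$, which is admissible for $Q$. Likewise the
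$f'_L$ extend to an admissible $f'$. Since $g=(f-f')/2$, we get $\Lambda(Q)\ge\Lambda(Q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Identify $E$ with $(E/W)\oplus\reals$, and regard each $A_q$ as a subset of $\reals$. Let
$B\subseteq Q$ be a basis and let $q=\sum_{b\in B}c_bb\in Q$. The determinant of the vectors $(b,a_b)$,
$b\in B$, and $(q,a)$ is a fixed nonzero multiple of $a-\sum_bc_ba_b$. Hence
\begin{equation}\label{eq:sumset}
|D(X)|\ge\Big|A_q-\sum_{b\in B}c_bA_b\Big| .
\end{equation}
The right-hand side does not change if we multiply a vector of $Q$ and its set by a common positive
factor, and adjust the coefficients. We choose these factors, depending on $n$, so that every $A_q$ has
the following two properties.
\begin{enumerate}
\item[(a)] For each fixed $\eta>0$, every interval of length $\eta$ contains at most $(\eta+o(1))n$
points of $A_q$.
\item[(b)] For each $\eps>0$ there are arbitrarily small $\eta>0$ such that, for large $n$, some
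interval of length $\eta$ contains at least $(1-\eps)\eta n$ points of $A_q$.
\end{enumerate}

Taking $q\in B$ in~\eqref{eq:sumset} gives $|A_q-A_q|=O(n)$, so Freiman's theorem applies. Along a
subsequence, each side length $N_i$ is constant or tends to infinity. Thus $A_q$ is covered by
boundedly many translates of a progression with all $N_i\to\infty$ and $\prod_iN_i=O(n)$. Scale so that
$\max_iN_i|a_i|=1$, with the maximum attained at $i=1$. Then $A_q$ is covered by boundedly many unit
intervals. Moreover, an interval of length $\eta$ contains at most
$(\eta N_1+1)\prod_{i>1}N_i=O(\eta n)+o(n)$ points of each translate.

Along a further subsequence, for every rational $\eta>0$, the largest number of points of $A_q$ in a
closed interval of length $\eta$ is $(h(\eta)+o(1))n$, for some $h(\eta)$. We have just shown that
$\theta=\sup_\eta h(\eta)/\eta$ is positive and finite. Scaling once more by $\theta$ gives~(a). It also
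gives~(b), since $h(\eta/j)\ge h(\eta)/j$ for every positive integer $j$.

Apply Lemma~\ref{l:dependency} to the rescaled vectors, with the weights $w_q$. Along a subsequence we
get a fixed basis $B$ and a fixed $q=\sum_bc_bb$ with $\sum_b|c_b|w_b\ge w/r$, where each $|c_b|$
converges in $[0,\infty]$. Given $0<\eps<1$, choose constants $\gamma_b\ge0$ such that
$\gamma_b\le|c_b|$ for large $n$ and $\sum_b\gamma_bw_b\ge(1-\eps)w/r$. Take $\eta$ from~(b), for the
set $A_q$.

By~(a) and a greedy choice, $c_bA_b$ contains at least $\gamma_bw_b/\eta-o(1)$ points with gaps larger
than $\eta$. Increasing one summand at a time, we find, for large $n$, at least
$\sum_b\gamma_bw_b/\eta-r$ such points in $\sum_bc_bA_b$. Subtract each of them from the points of $A_q$
in the interval given by~(b). The resulting sets are disjoint, so~\eqref{eq:sumset} gives
\[
\delta\ge(1-\eps)\big((1-\eps)w/r-r\eta\big).
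\]
Letting $\eta$ and then $\eps$ tend to zero proves the theorem.
\end{proof}

\section{Discussion}

The main open problem is to remove the factor of two. It enters only through Theorem~\ref{thm:lines},
since the reduction in Section~\ref{sec:proof} loses an arbitrarily small fraction of the points. If
every $(1,r)$-system satisfied $\delta\ge2w/r$, the same reduction would prove the conjecture of
Erd\H{o}s, Purdy and Straus up to a factor of $1+o(1)$. Lemma~\ref{l:dependency} cannot be improved as
it stands, because it is tight for a basis with equal weights. In that example the missing factor
comes from the spread of $A_q$ itself, which our count of the sumset ignores.

Our constants are too large to be useful in small dimensions, and it would be interesting to determine
$g_3(n)$ asymptotically. We also give no explicit bound on $n_0$. Does $g_d(n)=\Omega(n/d)$ hold as soon
as $n$ exceeds a large constant multiple of $d^2$?

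\end{document}
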